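\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theor}{\sc Theorem}[section]
\newtheorem{utver}[theor]{\sc Proposition}
\newtheorem{sledst}[theor]{\sc Corollary}
\newtheorem{lemma}[theor]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\sc Definition}
\newtheorem{exa}[theor]{\sc Example}
\newtheorem{rem}[theor]{\sc Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}

\title[Whitney theorem for sparse hypersurfaces]{Whitney theorem for sparse hypersurfaces, and components of singular loci of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We list the irreducible components of the singular locus of the $A$-discriminant, $A\subset\Z$, with their transversal singularities. In particular, the stratum of two double roots is irreducible under the assumptions of Esterov, Vladimirov and Yuran, which answers their question. We replace the assumptions of their fold and cusp theorem with a necessary and sufficient condition, combinatorial for all but finitely many supports of four or five points, and extend the theorem to hypersurfaces of any dimension. The main ingredient is arithmetic: an exponential function agrees with a nonconstant M\"obius function at no more than five integers.
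\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

{\bf The question: supports with stable projections.} Let $N\subset\Z^{n+1}$ be a finite set, and let $A\subset\Z$ be the set of last coordinates of its points. We always assume $|A|\ge3$. A general Laurent polynomial $F(y_1,\dots,y_n,x)$ supported at $N$ defines a smooth hypersurface in the torus, and forgetting $x$ projects it to $(\C^*)^n$. We say that $A$ is {\it Whitney in dimension $n$} if, for every $N$ with the given $A$, all multisingularities of this projection are stable. For $n=2$, the stable ones are folds, cusps and double folds.

The set $A$ is {\it reduced} if the differences of its elements are coprime. For $a\in A$, let $k_a$ be the greatest common divisor of the differences of elements of $A\setminus a$. The set is {\it doubly reduced} if all $k_a$ equal 1.

Esterov, Vladimirov and Yuran proved that a doubly reduced set of at least six elements is Whitney in dimension 2 \cite[Theorem 1.6]{evy}. They derive this from a description of the singularities of the $A$-discriminant under the same assumptions \cite[Theorems 1.3 and 3.1]{evy}. They leave open whether its stratum of two double roots is irreducible \cite[Remark 3.2]{evy}, and do not treat smaller sets or multisingularities in dimension $n>2$. We address these three points. We also drop double reducedness, which they describe as a routine extension.

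\vspace{1ex}

{\bf Components of the singular locus.} Write $A=\{a_1<\dots<a_q\}$ and $\C^A=\{\sum_i c_ix^{a_i}\}$. By a root of a polynomial in $\C^A$ we mean a root in $\C^*$. The {\it discriminant} $D_A\subset\C^A$ is the closure of the set of polynomials with a multiple root. The {\it transversal singularity} of a codimension 2 component of $\sing D_A$ is the curve germ cut out on $D_A$ by a general 2-plane through a general point of the component.

\begin{defin}\label{defexc}
Let $A$ be reduced and $q\ge4$.

1. A number $\rho\in\C^*$ is {\it sporadic} if a nonconstant M\"obius transformation sends $a$ to $\rho^a$ for all $a\in A$.

2. The set $A$ is {\it exceptional} if, for some nonzero numbers $C_a$, there are three values of $p\in\C^*$ such that $a\mapsto C_ap^a$ is an affine function on $A$.
\end{defin}

For $q=4$, being exceptional means that some polynomial in $\C^A$ with nonzero coefficients has three multiple roots.

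\begin{theor}\label{tharith}
1. For $\rho\in\C^*$ and a nonconstant M\"obius transformation $\mu$, the equation $\rho^a=\mu(a)$ has at most five integer solutions.

2. Up to shifts, there are at most finitely many exceptional sets. They have four or five elements, and those with four elements satisfy $a_4-a_1<4000$.
\end{theor}

For $\rho\ne0,1$, let $D^\rho$ be the closure of the set of polynomials having two multiple roots with ratio $\rho$. Let $D_\times$ be the closure of the union of the $D^\rho$ over those $\rho$ that are not sporadic and satisfy $\rho^{k_a}\ne1$ for all $a$. Let $D_\prec$ be the closure of the set of polynomials with a triple root.

\begin{theor}\label{thmain}
Let $A$ be reduced and $q\ge4$. Then $\sing D_A$ has pure codimension 2 in $\C^A$, and its irreducible components are as follows.
\begin{center}\upshape\small
\begin{tabular}{lll}
\hline
component & present if & transversal singularity\\
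\hline
$D_\prec$ & always & ordinary cusp\\
$D_\times$ & $q\ge5$ & node\\
$D_{A\setminus a}\subset\C^{A\setminus a}$ & $k_a\ge2$ & ordinary $k_a$-fold point\\
$D_{\min}=\{c_1=c_2=0\}$ & $a_3-a_2\ge2$ & branch of orders $(a_3-a_2,\,a_3-a_1)$\\
$D_{\max}=\{c_{q-1}=c_q=0\}$ & $a_{q-1}-a_{q-2}\ge2$ & branch of orders $(a_{q-1}-a_{q-2},\,a_q-a_{q-2})$\\
$D^\rho=D^{1/\rho}$ & $\rho$ is sporadic & ordinary point of multiplicity 2, 3 or 4\\
\hline
\end{tabular}
\end{center}
Components of the last kind occur only for $q\le5$. They are all nodal if and only if $A$ is not exceptional.
\end{theor}

\begin{sledst}\label{cormain}
1. If $A$ is doubly reduced and $q\ge6$, then the polynomials with two double roots and no other multiple roots form an irreducible variety.

2. Let $A$ be reduced and $q\ge4$. All transversal singularities of $D_A$ are nodes and ordinary cusps if and only if the following conditions hold:

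-- $k_a\le2$ for all $a\in A$, and $A$ is not exceptional;

-- $a_3-a_2=1$ or $(a_2-a_1,a_3-a_2)=(1,2)$, and the same is true for $-A$.
\end{sledst}

\begin{rem}
1. The numbers five in Theorem \ref{tharith}.1 and six in Corollary \ref{cormain}.1 are optimal. The equation with $\mu(a)=(1+a\sqrt{-5})/(1-a\sqrt{-5})$ and $\rho=\mu(1)$ has the solutions $0,\pm1,\pm4$. Symmetric examples of this kind appear in \cite[Remark 3.2]{evy}.

2. For $|\rho|\ne1$, Theorem \ref{tharith}.1 follows from Rolle's theorem \cite[Section 2]{evy}. The difficulty lies in $|\rho|=1$. That case includes the equation $\tan a\theta=a\tan\theta$ from the theory of billiards \cite{gutkin,cyr}.

3. We know no exceptional set, but we have not proved that there is none. This is the one point where Corollary \ref{cormain}.2 and Theorem \ref{thsurf} below fall short of purely combinatorial criteria. Section \ref{sexc} reduces it to a finite computation, which we have not carried out.

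4. The analogous list of components for sparse resultants is given in \cite{esv}.
\end{rem}

{\bf Singularities of projections.} For surfaces, we obtain the following criterion.

\begin{theor}\label{thsurf}
A set $A$ with at least four elements is Whitney in dimension 2 if and only if it is reduced, satisfies $k_a\le2$ for all $a\in A$, and is not exceptional. A set of three elements is Whitney in dimension 2 if and only if it is reduced.
\end{theor}

In higher dimensions, the answer is governed by linear recurrence sequences $u(a)=\sum_iP_i(a)p_i^a$. Here the $p_i\in\C^*$ are distinct, the $P_i$ are nonzero polynomials, and the {\it order} of $u$ is $\sum_i(1+\deg P_i)$. Let $\ord A$ be the least order of a nonzero such sequence vanishing on $A$.

By a {\it progression} we mean a residue class in $\Z$ or a single integer. Let $\nu(A)$ be the least number of progressions whose union contains $A$ and differs from $\Z$. Schmidt \cite{schmidt} proved that the zero set of a nonzero recurrence sequence of order at most $r$ is a union of at most $c(r)$ progressions, with $c(r)$ depending only on $r$. By \cite{av}, one can take $c(r)$ doubly exponential.

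\begin{theor}\label{thall}
1. The set $A$ is Whitney in dimension $n$ if $n\le\ord A-2$, and is not if $n\ge2\ord A-2$.

2. The set $A$ is Whitney in dimension $n$ if $\nu(A)>c(n+1)$, and is not if $n\ge2^{\nu(A)+1}-2$.
\end{theor}

Thus the range of dimensions with stable projections tends to infinity exactly when $\nu(A)$ does. The bound $\ord A-2$ is sharp in every dimension (Example \ref{exsharp}). The sufficient condition in part 1 is an analogue of the higher very ampleness used to control singular curves in linear systems, as in \cite{kst}.

Section 2 proves Theorem \ref{tharith}. Sections 3 and 4 apply it to discriminants and to projections.

\section{Degenerate Vandermonde type matrices}

\subsection{Elementary rank estimates}

\begin{defin}
For distinct $p_1,\dots,p_k\in\C^*$ and positive integers $m_1,\dots,m_k$, let $V^{m_1,\dots,m_k}(p_1,\dots,p_k)$ be the matrix with the rows $(a^jp_i^a)_{a\in A}$, $0\le j<m_i$.
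\end{defin}

Its kernel consists of the polynomials vanishing to order at least $m_i$ at each $p_i$. A relation between its rows is a recurrence sequence vanishing on $A$. Its rank does not change if all $p_i$ are multiplied by one number. The next lemma is essentially contained in \cite[Section 2]{evy}.

\begin{lemma}\label{lrank}
Let $A$ be reduced and $\rho\ne0,1$.

1. We have $\rk V^m(p)=\min(m,q)$ and $\rk V^{1,1}(1,\rho)=2$.

2. If $q\ge4$, then $\rk V^{2,1}(1,\rho)=3$.

3. If $q\ge4$, then $\rk V^{2,2}(1,\rho)=4$, unless $\rho$ is sporadic or $\rho^{k_b}=1$ for some $b\in A$. In these two cases the rank is 3, and in the second one $D^\rho=D_{A\setminus b}$.
\end{lemma}

\begin{proof}
1. The first rank is that of a usual Vandermonde matrix. The second equality says that $\rho^a$ is not constant on a reduced set.

2. Otherwise $\rho^a=\alpha+\beta a$ on $A$, with $\beta\ne0$ by part 1. But $|\rho|^{2a}-|\alpha+\beta a|^2$ has at most three real zeros: it is either a nonzero quadratic polynomial, or has a nowhere vanishing third derivative.

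3. The rank is at least 3 by part 2. A relation between the rows reads $l_1(a)\rho^a=l_2(a)$, with affine functions $l_1\ne0$ and $l_2$. A relation with independent $l_1,l_2$ exists if and only if $\rho$ is sporadic. A relation with $l_2=cl_1$ exists if and only if $\rho^a$ is constant on some $A\setminus b$. In that case the rows span the same space as $1$, $a$ and the indicator function of $b$, whence $D^\rho=D_{A\setminus b}$.
\end{proof}

\subsection{Four solutions: cross ratios and heights}

Consider four solutions of $\rho^a=\mu(a)$, with consecutive gaps $r,s,t$. The four powers of $\rho$ are distinct, and $\mu$ preserves cross ratios, so
\begin{equation}\label{ecross}
\kappa:=\frac{rt}{(r+s)(s+t)}=\rho^s\,\frac{(1-\rho^r)(1-\rho^t)}{(1-\rho^{r+s})(1-\rho^{s+t})}.
\end{equation}
Write $\kappa=L/M$ in lowest terms, $0<L<M$. Then $\rho$ is a root of the palindromic polynomial
$$E_{r,s,t}(x)=L(1+x^{r+2s+t})-M(x^s+x^{r+s+t})+(M-L)(x^{r+s}+x^{s+t}).$$
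In particular, sporadic numbers are algebraic, and a given $A$ has finitely many of them.

The polynomial $E_{r,s,t}$ is divisible by $(x-1)^4$. Indeed, up to a nonvanishing factor, $E_{r,s,t}(e^{2z})$ equals $L\sinh((r+s)z)\sinh((s+t)z)-M\sinh(rz)\sinh(tz)$, which is an even function without constant and quadratic terms.

Let $h$ denote the absolute logarithmic Weil height. Parts 1 and 2 of the next lemma use the gap principle for lacunary polynomials \cite{lenstra}. The bound in part 3 goes back to \cite{gg}.

\begin{lemma}\label{lheight}
1. We have $|t-r|\,h(\rho)\le\log2M$.

2. We have $(r+s+t)\,h(\rho)\le4\log4M$.

3. If $\rho$ is a root of unity, then $M\le4$, and $M=4$ implies $\rho^{r+s}=\rho^{s+t}=-1$.
\end{lemma}

\begin{proof}
By symmetry, let $r\le t$. Suppose that $E_{r,s,t}=E_0+x^{\delta+\deg E_0}E_1$, where $E_1(\rho)\ne0$ and the absolute values of the coefficients of each $E_i\in\Z[x]$ sum to at most $c$. At every place $v$ of $\Q(\rho)$,
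$$|E_1(\rho)|_v\le c_v\max(1,|\rho|_v)^{-\delta},$$
where $c_v=c$ for archimedean $v$ and $c_v=1$ otherwise. This is clear for $|\rho|_v\le1$, and follows from $E_{r,s,t}(\rho)=0$ for $|\rho|_v>1$. The product formula gives $\delta h(\rho)\le\log c$.

1. Take $E_0=L-Mx^s+(M-L)x^{r+s}$ and $E_1=(M-L)-Mx^r+Lx^{r+s}$, so that $\delta=t-r$ and $c=2M$. If $E_1$ vanished at $\rho$, so would $E_0+E_1=M(1-x^r)(1-x^s)$, which is false.

2. Taking $E_1=L$ gives $sh(\rho)\le\log4M$. Taking $E_1=Lx^s-M$ gives $rh(\rho)\le\log4M$, provided that $\rho^s\ne M/L$. If $\rho^s=M/L$, then $|\rho|_v<1$ at a place dividing $M$, so $|E_{r,s,t}(\rho)|_v=|L|_v=1$, a contradiction. Now use $r+s+t=s+2r+(t-r)$.

3. Since $L$ and $M$ are coprime, the nonzero number
$$(1-\rho^{r+s})(1-\rho^{s+t})/M=\rho^s(1-\rho^r)(1-\rho^t)/L$$
is an algebraic integer. Its conjugates have modulus at most $4/M$, so $M\le4$. If $M=4$, they all have modulus 1, so $|1-\rho^{r+s}|=|1-\rho^{s+t}|=2$.
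\end{proof}

\subsection{Proof of Theorem \ref{tharith}.1: six solutions}

Assume that there are six solutions $a_1<\dots<a_6$. After shifting and rescaling them, and replacing $\rho$ with a power, they form a reduced set. Every conjugate of $\rho$ is sporadic for this set.

Write $\mu=l_2/l_1$ with affine $l_1,l_2$. If $|\rho|\ne1$, the third derivative of $|\rho|^{2a}|l_1(a)|^2-|l_2(a)|^2$ has at most two real zeros, so the function has at most five. Hence all conjugates of $\rho$ lie on the unit circle.

\vspace{1ex}

{\it i. The number $\rho$ is not a root of unity.} Assume that it is, and put $x_i=(a_i-a_1)/(a_6-a_i)$. For $2\le i<j\le5$, the quadruple $a_1,a_i,a_j,a_6$ has $\kappa=x_i/x_j$. By Lemma \ref{lheight}.3,
$$x_j/x_i\in\{4/3,\ 3/2,\ 2,\ 3,\ 4\}.$$
The values $4/3$ and $4$ force $\rho^{a_j}=-\rho^{a_1}$ and $\rho^{a_i}=-\rho^{a_6}$, so at most one pair $(i,j)$ has either of them.

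Two adjacent ratios among $x_3/x_2$, $x_4/x_3$, $x_5/x_4$ cannot both be $3/2$. The product of the three is at most 4, so one of them is $4/3$. The product is then at most 3, and the ratios are $3/2$, $4/3$, $3/2$ in this order.

Thus $a_1,\dots,a_6$ are projectively equivalent to $0,2,3,4,6,\infty$, and $\rho^{a_4}=-\rho^{a_1}$, $\rho^{a_6}=-\rho^{a_3}$. The involution exchanging $0$ with $4$ and $3$ with $\infty$ fixes $3\pm\sqrt{-3}$. Therefore the M\"obius map sending $0,2,3,4,6,\infty$ to the $\rho^{a_i}$ is a multiple of
$$\left(\frac{x-3-\sqrt{-3}}{x-3+\sqrt{-3}}\right)^{\pm1}.$$
Its six values are the consecutive vertices of a regular hexagon, so all $\rho^{a_{i+1}-a_i}$ equal one primitive sixth root of unity. As the gaps are coprime, $\rho$ has order six, and all gaps are odd. Then $\kappa$ has an even denominator for $a_1,a_2,a_3,a_4$. But $\kappa=1/3$ for $0,2,3,4$, a contradiction.

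\vspace{1ex}

{\it ii. An upper bound for the last gap.} The primitive minimal polynomial of $\rho$ over $\Z$ is palindromic, of even degree $D$. By Kronecker's theorem, its leading coefficient $B$ is at least 2, and $h(\rho)=(\log B)/D$.

Write the three middle gaps as
$$(a_3-a_2,\ a_4-a_3,\ a_5-a_4)=(gj,\ gk,\ gm),\qquad\gcd(j,k,m)=1.$$
Reflecting the set if needed, assume $j\le m$, and put $w=a_6-a_5$. Lemma \ref{lheight}.1 for $a_2,a_3,a_4,a_6$ gives
\begin{equation}\label{eup}
w\le D\log_B\bigl(2(j+k)(w+gk+gm)\bigr).
\end{equation}
The ratio of the left side to the right side increases with $w$. So it is enough to find a lower bound for $w$ at which \eqref{eup} fails.

The map $\rho^{-a_2}\mu$ sends $a_2,a_3,a_4$ to powers of $\rho^g$, so it is defined over $\Q(\rho^g)$. This field therefore contains all $\rho^{a_i-a_2}$, and hence $\rho$. It follows that the $g$-th powers of the conjugates of $\rho$ are $D$ distinct roots of $E_{j,k,m}/(x-1)^4$. In particular, $D\le j+2k+m-4$.

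\vspace{1ex}

{\it iii. Valuations.} Fix a prime $\ell\mid B$, and let $v$ be the valuation on $\overline\Q_\ell$ with $v(\ell)=1$. By the Newton polygon, the positive valuations of the conjugates of $\rho$ sum to $v(B)$. We may thus assume $v(\rho)=\varepsilon>0$. By \eqref{ecross}, for every quadruple of solutions,
\begin{equation}\label{econg}
v(\kappa)=\varepsilon s\qquad\mbox{and}\qquad v(\rho^s/\kappa-1)>0.
\end{equation}
So all conjugates of positive valuation have the same valuation $\varepsilon$. Since $s$ can be any of $gj,gk,gm$, the number $e=\varepsilon g$ is a positive integer. The quadruples $a_2,\dots,a_5$ and $a_3,\dots,a_6$ give
\begin{equation}\label{eval}
v\left(\frac{jm}{(j+k)(k+m)}\right)=ek,\qquad v\left(\frac{kw}{(k+m)(gm+w)}\right)=em.
\end{equation}
The first equality shows that $\ell^k\mid jm$, so $\ell\le m$ and $k\le m$. It also shows that $E_{j,k,m}$ has exactly $k$ roots of positive valuation and $k$ roots of negative valuation.

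\vspace{1ex}

{\it iv. The case $\ell\nmid k$.} The reduction of $\ell^{-ek}E_{j,k,m}(\ell^ex)$ modulo $\ell$ is a separable binomial of degree $k$. Hence the ratio of two distinct roots of positive valuation is not congruent to 1.

Let $\rho'$ be a conjugate of $\rho$ of positive valuation. By \eqref{econg}, $(\rho'/\rho)^s\equiv1$ for $s=gj,gk,gm$, and thus for $s=g$. Therefore $(\rho')^g=\rho^g$ and $\rho'=\rho$. So exactly one conjugate has positive valuation, and exactly one has negative valuation. We conclude that $\varepsilon=v(B)\ge1$, and
$$g\le e,\qquad D\le j+2k+m-4-2(k-1)=j+m-2.$$
The second equality in \eqref{eval} gives $v(w)>v(gm+w)$. So $v(gm+w)=v(gm)$, and
\begin{equation}\label{elow}
v(w)\ge em+v(m)+v(k+m).
\end{equation}
With $u=em$, inequality \eqref{eup} implies
$$w\le(2u-2)\log_\ell\bigl(4u(w+2u)\bigr).$$
If $\ell\ge3$, then $u\ge3$ and $w\ge3^u$. If $\ell=2$, then $k$ is odd, so $w\ge2^{u+1}$; assume for now that $u\ge6$. At either lower bound for $w$, the logarithm is at most $2u$, while $4u(u-1)<w$. This is a contradiction.

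There remains $\ell=2$, $em\le5$. Checking the first equality in \eqref{eval} for $j,k\le m$ and odd $k$ leaves
$$(j,k,m,e)=(2,1,2,2),\quad(1,1,4,1),\quad(2,3,4,1),\quad(4,1,5,1).$$
In the first case, $D\le2$, and $w\ge32$ by \eqref{elow}. Inequality \eqref{eup} fails because $2\log_2228<32$. In the other cases, $g=1$, $w\ge64$, and $D\le6$ since $D$ is even. Inequality \eqref{eup} fails because $6\log_2710<64$.

\vspace{1ex}

{\it v. The case $\ell\mid k$.} Now exactly one of $j,m$ is divisible by $\ell$, and by \eqref{eval} its valuation is $v(k)+ek$. Hence $j<m$ and $m\ge2^{ek+1}\ge8$, so $ek\le m/4$. At most $k$ conjugates have positive valuation, so $\varepsilon k\ge1$, that is, $g\le ek$. Altogether,
$$g,k\le m/4,\qquad D\le\tfrac52(m-2).$$
By \eqref{eval}, $v(w)\ge em+v(k+m)-v(k)$. Thus $w\ge2^m/k$, and $w\ge2^m$ if $\ell\mid m$. For $m=8$ we have $\ell\mid m$, and for $m=9$ we have $k=2$. For $m\ge10$ we have $2^m/k\ge2^{m+2}/m$. In all cases $w\ge3m^2$.

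At $w=3m^2$, the right side of \eqref{eup} is at most $\frac52(m-2)\log_2(9m^3)$, which is less than $3m^2$ for $m\ge8$. This contradiction completes the proof. \qed

\subsection{Proof of Theorem \ref{tharith}.2: exceptional sets}\label{sexc}

Let $A$ be reduced and $q\ge4$. Given nonzero numbers $C_a$, let $P$ be the set of all $p\in\C^*$ such that $C_ap^a=l_p(a)$ on $A$ for an affine function $l_p$. For distinct $p,p'\in P$, the functions $l_p$ and $l_{p'}$ are not proportional, so $p'/p$ is sporadic. By Theorem \ref{tharith}.1, an exceptional set has at most five elements.

\begin{lemma}\label{lreal}
Let $q=4$ and $|P|\ge3$. Up to a common factor, $P$ is either $\{p,\bar p,z\}$ with real $z$, or $\{p,\bar p,z,\bar z\}$. In both cases $|z|\ne|p|$.
\end{lemma}

\begin{proof}
Put $\Pi(x)=\prod_{a\in A}(x-a)$. The sum $\sum_aa^i/\Pi'(a)$ equals 0 for $i=0,1,2$ and equals 1 for $i=3$. Consider the real tetranomial
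$$T(x)=\sum_{a\in A}|C_a|^2x^a/\Pi'(a).$$
For $p\in P$, we have $|C_a|^2|p|^{2a}=|l_p(a)|^2$, and $l_p$ is nonconstant by Lemma \ref{lrank}.2. Hence $T(|p|^2)=0$ and $T'(|p|^2)>0$. Three values of $|p|$ would give five positive roots of $T$, contrary to the Descartes rule. So $|p|$ takes at most two values on $P$.

If $p\ne p'$ have the same modulus, then $|l_p|^2=|l_{p'}|^2$ on the real line, so $l_{p'}$ is proportional to $\overline{l_p}$. Thus each modulus occurs at most twice, and one of them does occur twice. Rescale $P$ so that the corresponding pair is $p,\bar p$. Then $(C_a)$ is proportional to $(\overline{C_a})$, and $P$ is invariant under complex conjugation. Finally, $P$ contains no pair $z,-z$, since $-1$ is not sporadic.
\end{proof}

Let $q=4$ and $|P|\ge3$. If $P=\{p_1,p_2,p_3\}$, consider the three numbers $p_1p_2p_3/p_i^3$. If $P=\{p_1,\dots,p_4\}$, consider
$$\frac{p_1p_2}{p_3p_4},\qquad\frac{p_1p_3}{p_2p_4},\qquad\frac{p_1p_4}{p_2p_3}.$$
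Each is a product of two sporadic numbers. Let $K$ be a number field containing all three, with $[K:\Q]$ divisible by 3. Lemma \ref{lreal} applies to the image of $(C_a)$ under any automorphism of $\C$. So every embedding $K\to\C$ makes one of the three numbers positive and different from 1. Hence one of them, $\alpha\ne1$, is positive in at least a third of the embeddings.

Such a number cannot have small height, cf.\ \cite{garza}. To see this, fix exactly a third of the embeddings, all making $\alpha$ positive. The quantity $|1-\alpha|_v/\max(1,|\alpha|_v)$ is at most $|\log\alpha|$ at these, at most 2 at the other embeddings, and at most 1 at finite places. The mean of $|\log\alpha|$ over the chosen embeddings is at most $6h(\alpha)$. The product formula and the inequality of means give
$$1\le e^{h(\alpha)}\,2^{2/3}\,(6h(\alpha))^{1/3},$$
so $h(\alpha)>1/27$. Thus some sporadic $\rho$ has $h(\rho)>1/54$. For $d=a_4-a_1$ we have $M\le d^2$, and Lemma \ref{lheight}.2 gives $d<432\log2d$. Hence $d<4000$.

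Now let $q=5$ and $|P|\ge3$. Take a four-element subset of $A$, and let $g$ be the greatest common divisor of its differences. The map $p\mapsto p^g$ is injective on $P$, because $a\mapsto(p'/p)^a$ is injective on $A$ for distinct $p,p'\in P$. So the subset becomes exceptional after a shift and division by $g$, and again $|P|\le4$. The ratios of consecutive gaps of $A$ therefore lie in a finite set, and they determine the reduced set $A$ up to a shift. \qed

\section{Singular loci of sparse discriminants}

For nonzero $f\in\C^A$ with multiple roots $p_1,\dots,p_k$ of multiplicities $m_i+1$, put $V_f=V^{m_1,\dots,m_k}(p_1,\dots,p_k)$. This is a matrix of the natural map from $\C^A$ to the Tjurina algebra $\C[x^{\pm1}]/(f,f')$. Its rows are independent if and only if $\C^A$ is a versal deformation of the multiple roots of $f$ \cite[Section 8]{agv}. As in \cite[Section 3]{evy}, its rank controls dimensions of strata.

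\begin{lemma}\label{ltang}
A general point $f$ of an irreducible variety $S\subset\C^A$, $S\ne\{0\}$, satisfies $\rk V_f\le\codim S$.
\end{lemma}

\begin{proof}
Near a general point, $S$ is smooth, and the roots of $f\in S$ are holomorphic functions of $f$ with constant multiplicities. For $j<m_i$, differentiate the identity $f^{(j)}(p_i)=0$ along a tangent vector $\dot f$. Since $f^{(j+1)}(p_i)=0$, we get $\dot f^{(j)}(p_i)=0$. So $T_fS\subset\ker V_f$.
\end{proof}

By Lemma \ref{lrank}.1, it follows that for reduced $A$ with $q\ge3$, a general point of the hypersurface $D_A$ has a unique multiple root, which is double. The rest of this section proves Theorem \ref{thmain}.

\subsection{The normalization}

Let $I\subset\C^A\times\mathbb P^1$ be the closure of the set of pairs $(f,p)$ with $p\in\C^*$ and $f(p)=f'(p)=0$. For $p\ne\infty$, it is given by
\begin{equation}\label{enorm}
c_1=\sum_{i\ge3}\frac{a_i-a_2}{a_2-a_1}\,c_ip^{a_i-a_1},\qquad
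c_2=-\sum_{i\ge3}\frac{a_i-a_1}{a_2-a_1}\,c_ip^{a_i-a_2},
\end{equation}
and symmetrically for $p\ne0$. So $I$ is a vector bundle over $\mathbb P^1$, with fibers $D_{\min}$ and $D_{\max}$ over $0$ and $\infty$. The projection $\pi:I\to D_A$ is proper, birational, and finite over $D_A\setminus0$. Away from the origin, it is therefore the normalization, and normal points of $D_A$ are smooth.

By Serre's criterion, a hypersurface that is smooth in codimension 1 is normal. Hence every component of $\sing D_A$ other than $\{0\}$ has codimension 2 in $\C^A$. The origin lies in $D_\prec$, which we show below to be a component.

\subsection{The fibers over zero and infinity}

We recall the computation of \cite[Section 3.3]{evy}. A general $f\in D_{\min}$ has no multiple roots and lies outside $D_{\max}$, so $\pi^{-1}(f)=\{(f,0)\}$. By \eqref{enorm}, $\pi$ is an immersion at this point if and only if $a_3-a_2=1$. This is therefore the condition for $D_A$ to be smooth at $f$.

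On a general plane through $f$, the coordinates $c_3,\dots,c_q$ are affine functions of $c_1,c_2$. Solving \eqref{enorm} expresses $c_2$ and $c_1$ as power series in $p$ of orders $a_3-a_2$ and $a_3-a_1$. This parametrization is injective, since $\sing D_A$ is contained in $D_{\min}$ near $f$. The case of $D_{\max}$ is symmetric.

\subsection{Components with multiple roots}

Near a point $f\notin D_{\min}\cup D_{\max}$, the discriminant has one branch for each multiple root $p$ of $f$. If $p$ is a double root, the branch is smooth, with the tangent hyperplane $\{\dot f(p)=0\}$. So every remaining component of $\sing D_A$ lies in $D_\prec$ or in the closure of $\bigcup_\rho D^\rho$.

By Lemma \ref{lrank}.3, this closure is the union of $D_\times$, the sets $D_{A\setminus a}$ with $k_a\ge2$, and the finitely many sporadic $D^\rho$. The kernels of the matrices $V$ show that $D_\times$ is dominated by a vector bundle of rank $q-4$ over an open subset of $(\C^*)^2$. Each of the other sets, as well as $D_\prec$, is dominated by a vector bundle of rank $q-3$ over $\C^*$. A nonzero polynomial has finitely many roots, so all these sets are irreducible of dimension $q-2$, except that $D_\times=\{0\}$ for $q=4$.

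Let $S$ be one of these sets of dimension $q-2$, and let $f\in S$ be general. Then $f$ has a multiple root, so $S\ne D_{\min},D_{\max}$, and $f$ lies in neither of the two. By Lemma \ref{ltang}, $\rk V_f\le2$.

If $f$ has a root of multiplicity at least 3, then by Lemma \ref{lrank} this root is triple, and there are no other multiple roots. So this happens exactly for $S=D_\prec$. The deformation is then versal, and the transversal singularity is an ordinary cusp.

Otherwise $f$ has $k\ge2$ double roots and no other multiple roots. The $k$ branches contain $S$ near $f$, and their tangent hyperplanes are distinct by Lemma \ref{lrank}.1. So the transversal singularity is an ordinary $k$-fold point. Since $\rk V_f\le2$, the roots give $k$ collinear points $\gamma(p_i)$ on the monomial curve $\gamma(p)=(p^{a_1}:\dots:p^{a_q})$. It remains to find $k$.

-- If $S=D_\times$, then $\gamma(p_1)$ and $\gamma(p_2)$ form a general pair of points on an irreducible nonplanar curve. By the classical trisecant lemma, their chord does not meet the curve again. So $k=2$.

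-- If $S=D_{A\setminus a}$, then $f$ is a monomial times $f_0(x^{k_a})$, where $f_0$ is a general point of the discriminant of a reduced set of $q-1\ge3$ elements. So $k=k_a$.

-- Let $S=D^\rho$ with sporadic $\rho=p_2/p_1$, and write $\rho^a=l_2(a)/l_1(a)$. Then $q\le5$ by Theorem \ref{tharith}.1. Put $C_a=l_1(a)p_1^{-a}$. By collinearity, all $p_i$ belong to the set $P$ of Section \ref{sexc}. So $k\le4$, and $k=2$ unless $A$ is exceptional.

Conversely, let $A$ be exceptional, with distinct $p_1,p_2,p_3\in P$. Then $(p_3^a)$ is a linear combination of $(p_1^a)$ and $(p_2^a)$. Every polynomial with multiple roots at $p_1$ and $p_2$ thus has one at $p_3$, and $k\ge3$ on $D^{p_2/p_1}$. Theorem \ref{thmain} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cormain}]
In part 1, there are no sporadic numbers and all $k_a$ equal 1. So the variety in question is a dense subset of $D_\times$. Part 2 is read off from the table, since a singular branch of orders $(i,j)$ with $i<j$ is an ordinary cusp if and only if $(i,j)=(2,3)$.
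\end{proof}

\section{Stability of hypersurface projections}

We use the standard criterion of stability in terms of versality \cite[Sections 8 and 9]{agv}. The multisingularity of the projection of $\{F=0\}$ over a point $y$ is stable if and only if $f=F(y,\cdot)$ is nonzero and the derivatives $\partial F/\partial y_i(y,\cdot)$ span $\C[x^{\pm1}]/(f,f')$.

\begin{defin}
The {\it unstable locus} $Z_A\subset\C^A$ is the constructible set consisting of 0 and all $f$ for which the rows of $V_f$ are dependent.
\end{defin}

\begin{utver}\label{pcodim}
The set $A$ is Whitney in dimension $n$ if and only if $\codim Z_A>n$.
\end{utver}

\begin{proof}
Let $\codim Z_A>n$. For every $y\in(\C^*)^n$, the linear map $\C^N\to\C^A$, $F\mapsto F(y,\cdot)$, is surjective. By a dimension count, a general $F$ satisfies $F(y,\cdot)\notin Z_A$ for all $y$.

Fix $m_1,\dots,m_k$, and consider the map
$$(F,y,p_1,\dots,p_k)\longmapsto\bigl(\partial_x^jF(y,p_i)\bigr)_{1\le i\le k,\ 0\le j\le m_i}.$$
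Restrict it to the open set where the $p_i$ are distinct, all $\partial_x^{m_i+1}F(y,p_i)$ are nonzero, and $V^{m_1,\dots,m_k}(p_1,\dots,p_k)$ has independent rows. At a zero of the map, varying $p_i$ changes only the component $(i,m_i)$ to first order, and does change it. Varying $F$ changes the components with $j<m_i$ arbitrarily. So 0 is a regular value.

By generic smoothness, it remains a regular value when a general $F$ is fixed. Then variations of $y$ alone change the components with $j<m_i$ arbitrarily, which is the criterion of stability. Only finitely many tuples $(m_1,\dots,m_k)$ occur, so $A$ is Whitney in dimension $n$.

Conversely, let $\codim Z_A\le n$, and take $N=\{0,e_1,\dots,e_n\}\times A$, where the $e_i$ are the standard basis of $\Z^n$. Then $y\mapsto F(y,\cdot)$ is a general affine map $\C^n\to\C^A$. It sends some point of $(\C^*)^n$ to $Z_A$, and the criterion fails over this point.
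\end{proof}

\begin{proof}[Proof of Theorem \ref{thsurf}]
If $A$ is not reduced, the multiple roots of a polynomial come in orbits of a group of roots of unity, and the corresponding rows are proportional. So $\codim Z_A=1$.

Let $A$ be reduced. If $q=3$, the nonzero polynomials with a multiple root form a single orbit under rescaling of $f$ and $x$. Each of them thus has just one multiple root, which is double, and $Z_A=\{0\}$ has codimension 3.

If $q\ge4$, then $Z_A\subset\sing D_A$. So $\codim Z_A>2$ if and only if no component of $\sing D_A$ has its general point in $Z_A$. By Section 3, a general point of a component lies in $Z_A$ exactly when it has at least three double roots. Such a component exists if and only if some $k_a\ge3$ or $A$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thall}]
1. By Proposition \ref{pcodim}, we have to show that
$$\ord A-1\le\codim Z_A\le2\ord A-2.$$
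Let $f\ne0$ be a general point of a component $S$ of the closure of $Z_A$. Lowering the $m_i$, choose a submatrix of $V_f$ of the same form with $\rk V_f+1$ rows. These rows are dependent, so Lemma \ref{ltang} gives
$$\ord A\le\rk V_f+1\le\codim S+1.$$
The same bound holds for $S=\{0\}$, because $\prod_{b\in A}(a-b)$ has order $q+1$.

Now let $u(a)=\sum_{i=1}^kP_i(a)p_i^a$ vanish on $A$ and have order $\ord A$. Put $m_i=1+\deg P_i$. The sequences $u(a)$ and $au(a)$ are independent relations between the rows of $V^{m_1+1,\dots,m_k+1}(p_1,\dots,p_k)$. So the kernel of this matrix has codimension at most $\ord A+k-2\le2\ord A-2$. It lies in $Z_A$, since for every nonzero $f$ in it, $u$ is a relation between the rows of $V_f$.

2. If $\ord A\le n+1$, then $\nu(A)\le c(n+1)$ by Schmidt's theorem. In the other direction, a proper progression is the zero set of a sequence $a-b$ or $\zeta^a-\zeta^b$ of order 2, with $\zeta$ a root of unity. Multiplying these sequences gives $\ord A\le2^{\nu(A)}$. Both claims now follow from part 1.
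\end{proof}

\begin{exa}\label{exsharp}
A nonzero recurrence sequence of order $r$ cannot vanish at $r$ consecutive integers. So every set containing $n+1$ consecutive integers is Whitney in dimension $n$.

On the other hand, let $A=\{0,1,\dots,n-1,k,2k\}$ with $k>n$, so that $\ord A\ge n+1$. The polynomials $f=c(x^k-b)^2$ with $bc\ne0$ form a family of codimension $n$. For each of them, $V_f$ has $k$ rows and rank $n$. Thus $A$ is not Whitney in dimension $n$, and $\ord A-2$ cannot be replaced with $\ord A-1$ in Theorem \ref{thall}.
\end{exa}

\begin{thebibliography}{99}

\bibitem{av} F. Amoroso, E. Viada, {\it On the zeros of linear recurrence sequences}, Acta Arith. 147 (2011), 387--396.

\bibitem{agv} V. Arnold, S. Gusein-Zade, A. Varchenko, {\it Singularities of differentiable maps, Vol. I}, Birkh\"auser, 1985.

\bibitem{cyr} V. Cyr, {\it A number theoretic question arising in the geometry of plane curves and in billiard dynamics}, Proc. Amer. Math. Soc. 140 (2012), 3035--3040.

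\bibitem{esv} A. Esterov, E. Statnik, A. Voorhaar, {\it Sparse curve singularities, singular loci of resultants, and Vandermonde matrices}, arXiv:2301.07001.

\bibitem{evy} A. Esterov, L. Vladimirov, A. Yuran, {\it Whitney fold and cusp for algebraic surfaces, and singularities of discriminants}, arXiv:2609.17448.

\bibitem{gg} R. Gardner, P. Gritzmann, {\it Discrete tomography: determination of finite sets by X-rays}, Trans. Amer. Math. Soc. 349 (1997), 2271--2295.

\bibitem{garza} J. Garza, {\it On the height of algebraic numbers with real conjugates}, Acta Arith. 128 (2007), 385--389.

\bibitem{gutkin} E. Gutkin, {\it Capillary floating and the billiard ball problem}, arXiv:1012.2448.

\bibitem{kst} M. Kool, V. Shende, R. Thomas, {\it A short proof of the G\"ottsche conjecture}, Geom. Topol. 15 (2011), 397--406.

\bibitem{lenstra} H. W. Lenstra, {\it Finding small degree factors of lacunary polynomials}, in: Number theory in progress, Vol. 1, de Gruyter, 1999, 267--276.

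\bibitem{schmidt} W. M. Schmidt, {\it Zeros of linear recurrence sequences}, Publ. Math. Debrecen 56 (2000), 609--630.

\end{thebibliography}

\end{document}
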